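\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Xt}{\widetilde X}

\begin{document}

\begin{center}
{\bf\LARGE Monodromy kernels and the locus\\[3pt] of products in Siegel space}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The mapping class group $\Gamma_{g,r}^n$ of a surface of genus $g$, with $r$ boundary components and $n$ marked points, is an extension of $Sp_g(\Z)$ by the Torelli group $T_{g,r}^n$. Its relative completion is a split extension of $Sp_g$. Hain \cite{hain} used the cycle $C-C^-$ to find an obstruction, when $g\ge3$, to realizing such a splitting, even after the Torelli group has been replaced by its unipotent completion.

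One can ask for much less than a splitting. Suppose that $L$ has finite index in $Sp_g(\Z)$, and that an extension
$$
1\to K\to\pi\to L\to1
$$
maps to the mapping class group over $Sp_g(\Z)$. How small can $K$ be? We show that it is never homologically finite, and that finiteness always fails by degree $2g-3$. The only property of jacobians that enters is that they have no elliptic factor.

By a {\it family of principally polarized abelian varieties} over a connected CW complex $X$ we mean a homomorphism $\pi_1(X)\to Sp_g(\Z)$, together with a continuous equivariant map $\Xt\to\h_g$ to Siegel space. Here $\Xt$ is the covering that corresponds to the kernel of the homomorphism. The image $L$ of the homomorphism is the {\it monodromy group}. Neither algebraicity nor any finiteness of $X$ is assumed.
\medskip

\noindent{\bf Theorem.} {\sl Consider a family of principally polarized abelian varieties of dimension $g\ge2$ over $X$, none of which has an elliptic factor. Suppose that its monodromy group $L$ has finite index in $Sp_g(\Z)$. Then, for every field $F$, there are a degree $k\le 2g-3$, a class $z\in H_k(\Xt;F)$ and a power $t\in L$ of a transvection such that the classes $t^jz$, $j\in\Z$, are linearly independent. The bound $2g-3$ is best possible for every $g$.}
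\medskip

It follows that the group $K$ above has infinite dimensional homology in some degree $\le2g-3$. This applies to the kernel of the homological monodromy of every family of smooth curves whose monodromy group has finite index, such as the plane curves of a given degree and the strata of abelian differentials (Section~\ref{kernels}).

The closest earlier results concern the Torelli group itself. Mess \cite{mess} used the locus of products to determine $T_2$, and the same locus underlies the theorem of Johnson and Millson, recorded there, that $H_3(T_3)$ has infinite rank. Akita \cite{akita} showed that $H_\bullet(T_g;\Q)$ is infinite dimensional when $g\ge7$. Bestvina, Bux and Margalit \cite{bbm} proved that $H_{3g-5}(T_g)$ is infinitely generated, and Gaifullin \cite{g1} extended this to all degrees from $2g-3$ to $3g-5$. Those proofs rely on explicit cycles or on the Euler characteristic of the moduli space, and neither is available for an arbitrary family. For $T_g$ our theorem gives only a short proof of part of what is known. Its new content is that the same bound holds for all families.

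In the other direction, Gaifullin has proved that $H_k(T_g)$ is finitely generated when $k\le g-2$ \cite{g2}, and when $(g,k)=(3,2)$ \cite{g3}. The main remaining problem is to decide what happens between his two ranges, and this paper falls short of solving it. In Section~\ref{linking} we do obtain an alternative: either $H_k(T_g;\Q)$ is infinite dimensional for some $k\le2g-4$, or no stabilizer in $\Gamma_g$ of a nonzero rational isotropic subspace is of type $FP_{2g-3}$ over $\Q$. In genus $2$ and $3$ the second conclusion holds unconditionally.
\medskip

\noindent{\bf Conventions:} Throughout, $g\ge2$ and $c=2g-2$. We write $H$ for $\Z^{2g}$ with its standard symplectic form $\langle\ ,\ \rangle$, and $Sp_g(\Z)$ for its automorphism group. The transvection along $v\in H$ is $t_v(w)=w+\langle v,w\rangle v$. A module over a group algebra is {\it locally finite} if it is a union of finite dimensional submodules.

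\section{A map to a punctured torus}\label{torus}

We regard $\h_g$ as the space of complex structures $J$ on $H_\R$ that preserve the symplectic form and satisfy $\langle v,Jv\rangle>0$ for all $v\ne0$. For a plane $U\subset H_\R$ on which the form is nondegenerate, set
$$
\h_U=\{J\in\h_g: JU=U\}\cong\h_1\times\h_{g-1}.
$$
This is a closed complex submanifold of real codimension $c$. Call $U$ {\it unimodular} if it is spanned by vectors $u,v\in H$ with $\langle u,v\rangle=1$. The principally polarized abelian variety $(H_\R/H,J)$ has an {\it elliptic factor}, that is, it is a polarized product with a factor of dimension one, precisely when $J\in\h_U$ for some unimodular $U$.

\begin{lem}\label{locfin}
The submanifolds $\h_U$, with $U$ unimodular, form a locally finite family.
\end{lem}

\begin{proof}
The symplectic projection onto $U$ is an integral matrix, and it determines $U$. If $J\in\h_U$, this projection is orthogonal for the inner product $\langle v,Jw\rangle$. Its entries are therefore bounded when $J$ ranges over a compact set.
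\end{proof}

Fix a primitive vector $x\in H$. Let $N_x$ be the group of those elements of $Sp_g(\Z)$ that fix $x$ and act trivially on $x^\perp/\Z x$. It acts by translations on the $c$-dimensional affine space
$$
E_x=\{y\in H_\R:\langle x,y\rangle=1\}/\R x.
$$
For $b\in x^\perp$ the transvections $t_x$, $t_b$ and $t_{x+b}$ commute, and
\begin{equation}\label{eb}
e_b:=t_{x+b}\,t_x^{-1}t_b^{-1}\quad\hbox{is given by}\quad
e_b(w)=w+\langle x,w\rangle b+\langle b,w\rangle x.
\end{equation}
Thus $e_b$ lies in $N_x$ and translates $E_x$ by $b$. Suppose that $\gamma\in N_x$ acts trivially on $E_x$, and choose $y\in H$ with $\langle x,y\rangle=1$. After multiplication by a power of $t_x$, the element $\gamma$ fixes $x$ and $y$. It then preserves their orthogonal complement and acts trivially on it. So we have a central extension
\begin{equation}\label{heis}
1\to\langle t_x\rangle\to N_x\to x^\perp/\Z x\to 0.
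\end{equation}

Define
$$
p_x:\h_g\to E_x,\qquad p_x(J)=\frac{Jx}{\langle x,Jx\rangle}\bmod\R x.
$$

\begin{prop}\label{p}
The map $p_x$ is an $N_x$-equivariant submersion. Its fiber over the class of $y$ is $\h_U$, where $U$ is the span of $x$ and $y$. In particular, if $J$ has no elliptic factor, then $p_x(J)$ is not the class of an integral vector.
\end{prop}

\begin{proof}
The map is equivariant for the stabilizer of $x$ in $Sp_g(\R)$. This group acts transitively on $E_x$, by (\ref{eb}) with $b$ real, so $p_x$ is a submersion. The condition $p_x(J)=y$ says that $Jx\in U$. Since $J^2=-1$, it is equivalent to $JU=U$. If $y$ is integral, then $U$ is unimodular.
\end{proof}

For jacobians, the last assertion is the classical obstruction of Haupt \cite{haupt}: a curve of genus $\ge2$ has no holomorphic map of degree one onto an elliptic curve.

\section{Cohomology of the Heisenberg group}\label{cohomology}

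Let $N$ be a subgroup of finite index in $N_x$, and set
$$
Z=N\cap\langle t_x\rangle\cong\Z,\qquad \Lambda=N/Z\cong\Z^c,\qquad R=F[\Lambda],
$$
where $F$ is a field. The group $\Lambda$ acts on $E_x$ as a lattice of translations. Since $H^\bullet(\Lambda;R)=H^\bullet_{\rm cpt}(E_x;F)$, the cohomology of $\Lambda$ with coefficients in $R$ is $F$ in degree $c$ and zero in all other degrees. Denote by $\theta\in H^c(N;R)$ the pullback of a generator.

\begin{prop}\label{vanish}
The class $\theta$ is nonzero. If $M$ is a locally finite $F[N]$-module, then $\Ext^i_{F[N]}(M,R)=0$ for all $i<c$.
\end{prop}

\begin{proof}
Suppose first that $M$ is finite dimensional. Because $Z$ acts trivially on $R$, the Hochschild--Serre spectral sequence takes the form
$$
E_2^{i,j}=H^i\bigl(\Lambda;H^j(Z;M^*)\otimes R\bigr)\Longrightarrow\Ext^{i+j}_{F[N]}(M,R).
$$
The coefficient modules are free $R$-modules of finite rank. So $E_2^{i,j}$ vanishes when $i\ne c$. This proves the vanishing for such $M$. Taking $M=F$, we see that $H^c(\Lambda;R)\to H^c(N;R)$ is an isomorphism, so that $\theta\neq0$.

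A locally finite module is the union of a continuous well ordered chain of submodules with finite dimensional successive quotients. For each $i$, the vanishing of $\Ext^i(\ \cdot\ ,R)$ passes from the successive quotients of such a chain to its union. This is clear when $i=0$, and is Auslander's lemma \cite{auslander} when $i>0$.
\end{proof}

\section{Proof of the theorem}\label{proof}

The next result is proved by the usual index argument for theorems of Borsuk--Ulam type (cf.\ \cite{fh}), applied to the infinite group $N$ and the coefficients $R$. It only requires the monodromy to contain a Heisenberg lattice.

\begin{thm}\label{onto}
Consider a family of principally polarized abelian varieties over $X$ whose monodromy group contains a subgroup $N$ of finite index in $N_x$. If $H_k(\Xt;F)$ is a locally finite $F[N]$-module for all $k\le2g-3$, then the composite
$$
\Xt\longrightarrow\h_g\stackrel{p_x}{\longrightarrow}E_x
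$$
is surjective. In particular, some member of the family has an elliptic factor.
\end{thm}

\begin{proof}
Set $X_N=N\backslash\Xt$. The covering $\Xt\to X_N$ has a spectral sequence
$$
E_2^{i,j}=\Ext^i_{F[N]}\bigl(H_j(\Xt;F),R\bigr)\Longrightarrow H^{i+j}(X_N;R).
$$
The differentials that arrive at $E_r^{c,0}$ start from $E_r^{c-r,r-1}$, where $2\le r\le c$. These groups vanish by (\ref{vanish}), since $r-1\le2g-3$. So the edge map $H^c(N;R)\to H^c(X_N;R)$ is injective, and the image of $\theta$ is nonzero.

The equivariant map $\Xt\to E_x$ descends to a map
$$
f:X_N\to\Lambda\backslash E_x
$$
to a $c$-dimensional torus. It induces the natural homomorphism $\pi_1(X_N)\to N\to\Lambda$. Thus the image of $\theta$ is the pullback along $f$ of a class in $H^c(\Lambda\backslash E_x;R)$. The complement of a point in the torus has the homotopy type of a complex of dimension $c-1$, so its cohomology in degree $c$ vanishes for every local system. Therefore $f$ cannot omit a point. By equivariance, neither can $\Xt\to E_x$. The last assertion follows from (\ref{p}).
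\end{proof}

To produce the transvection we use the following observation.

\begin{lem}\label{transvection}
Suppose that $L$ has finite index in $Sp_g(\Z)$. There is a subgroup $N\subset L$, of finite index in $N_x$, with the following property. If every power of a transvection that lies in $L$ acts locally finitely on an $F[L]$-module $M$, then so does $N$.
\end{lem}

\begin{proof}
Choose $m>0$ such that $\gamma^m\in L$ for all $\gamma\in Sp_g(\Z)$. Let $b_1,\dots,b_c\in x^\perp$ lift a basis of $x^\perp/\Z x$, and let $N$ be generated by $t_x^m$ and the $e_{b_i}^m$. By (\ref{heis}), $N$ has finite index in $N_x$, and it is a product of cyclic groups:
$$
N=\bigl(N\cap\langle t_x\rangle\bigr)\,\langle e_{b_1}^m\rangle\cdots\langle e_{b_c}^m\rangle.
$$
The first factor acts locally finitely by hypothesis. By (\ref{eb}), each $e_{b_i}^m$ is a product of three commuting operators that act locally finitely, so it too acts locally finitely. Applying the factors one at a time shows that every $N$-orbit spans a finite dimensional space.
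\end{proof}

We can now prove the theorem of the introduction. Take $N$ as in (\ref{transvection}). Since no member of the family has an elliptic factor, (\ref{onto}) gives $k\le2g-3$ such that $N$ does not act locally finitely on $H_k(\Xt;F)$. Hence there are a power $t\in L$ of a transvection and a class $z$ for which $F[t,t^{-1}]z$ is infinite dimensional. Every proper quotient of $F[t,t^{-1}]$ is finite dimensional, so the $t^jz$ are linearly independent.

It remains to show that the bound is optimal. Let $Y\subset\h_g$ be the complement of the union of the $\h_U$, with $U$ unimodular. By (\ref{locfin}) and general position, $Y$ is $(2g-4)$-connected. If $L$ is a torsion free subgroup of finite index in $Sp_g(\Z)$, then $X=L\backslash Y$ carries a family with no elliptic factors and with $\Xt=Y$. Its reduced homology vanishes in all degrees $\le2g-4$. \qed

\section{Kernels of monodromy representations}\label{kernels}

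\begin{cor}\label{groups}
Suppose that $\pi\to\Gamma_{g,r}^n$ is a homomorphism such that the image of $\pi$ in $Sp_g(\Z)$ has finite index. Let $K$ be the kernel of $\pi\to Sp_g(\Z)$. Then, for every field $F$, the space $H_k(K;F)$ is infinite dimensional for some $k\le2g-3$. In particular, $K$ is not of type $FP_{2g-3}$ over any field.
\end{cor}

\begin{proof}
Let $X$ be a $K(\pi,1)$. The group $\pi$ acts, through $\Gamma_g$, on Teichm\"uller space, which is contractible. So there is an equivariant map from the universal covering of $X$ to Teichm\"uller space. Its composite with the period map descends to $\Xt$, which is a $K(K,1)$, and defines a family over $X$. The jacobian of a smooth curve of genus $\ge2$ has an irreducible theta divisor, and therefore has no elliptic factor. Now apply the theorem.
\end{proof}

The bound in (\ref{groups}) is plainly optimal when $g=2$. It is also optimal when $g=3$, as $H_1(T_3)$ and $H_2(T_3)$ are finitely generated \cite{johnson,g3}. We make no such claim when $g\ge4$.

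The hypothesis holds for the fundamental group of the space of smooth plane curves of degree $d\ge4$, whose monodromy group has finite index by \cite{beauville}. The kernel of this representation therefore has infinite dimensional homology in some degree $\le d^2-3d-1$. It also holds for the orbifold fundamental group of each component of each stratum of abelian differentials of genus $\ge2$, by \cite{amy,gr}.

The theorem applies as well to abelian varieties that are not jacobians. The intermediate jacobian of a smooth cubic threefold is an indecomposable principally polarized abelian variety of dimension $5$ \cite{cg}, and the monodromy group of the universal family has finite index \cite{beauville}. So the corresponding covering of the space of smooth cubic threefolds has infinite dimensional homology in some degree $\le7$.

\section{Linking numbers and the Torelli group}\label{linking}

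In this section all coefficients are rational. Torelli space, the quotient of Teichm\"uller space by $T_g$, is a $K(T_g,1)$. The period map takes it into the open set $Y$ of Section~\ref{proof}. For a unimodular plane $U$, the linking number with $\h_U$ is a homomorphism
$$
\ell_U:H_{2g-3}(T_g;\Q)\to\Q.
$$
Since $Sp_g(\Z)$ acts transitively on unimodular planes, either all of the $\ell_U$ vanish or none does.

It is convenient to assemble these maps at the level of chains. Let $W$ be the vector space with basis the unimodular planes. Let $D$ be the mapping cone of the map from the singular chains of Torelli space to those of $\h_g$. It is a complex of $\Q[Sp_g(\Z)]$-modules with $H_j(D)=\widetilde H_{j-1}(T_g)$. The relative homology of $(\h_g,Y)$ vanishes below degree $c$. In degree $c$, intersection with the $\h_U$ maps it to $W$, by (\ref{locfin}). So there is a morphism
$$
\Theta:D\to W[c]
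$$
in the derived category, which induces $(\ell_U)_U$ on $H_c(D)=H_{2g-3}(T_g)$.

\begin{prop}\label{nonzero}
If $H_k(T_g;\Q)$ is finite dimensional for all $k\le2g-4$, then $\ell_U\ne0$.
\end{prop}

\begin{proof}
Take $N=N_x$ in Section~\ref{cohomology}. The unimodular planes that contain $x$ correspond to the integral points of $E_x$, on which $\Lambda$ acts simply transitively. They therefore span a direct summand of the $N$-module $W$ that is isomorphic to $R$. Projecting $\Theta$ to it, we obtain a class
$$
\Theta_x\in\Ext^c_{\Q[N]}(D,R).
$$
By (\ref{p}), its restriction to the chains of $\h_g$ is the pullback along $p_x$ of the class dual to the integral points of $E_x$. That class generates $H^c(\Lambda;R)$. So $\Theta_x\ne0$, by (\ref{vanish}).

Now use the spectral sequence
$$
E_2^{i,j}=\Ext^i_{\Q[N]}(H_j(D),R)\Longrightarrow\Ext^{i+j}_{\Q[N]}(D,R).
$$
The group $H_0(D)$ vanishes, and $H_j(D)$ is finite dimensional for $j<c$. By (\ref{vanish}), the only term of total degree $c$ that can be nonzero is $\Hom_N(H_c(D),R)$. Hence $\Theta_x$ induces a nonzero map on $H_c(D)$.
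\end{proof}

\begin{thm}\label{stabilizer}
Suppose that $\ell_U\ne0$. If $A$ is a nonzero isotropic subspace of $H_\Q$, then its stabilizer $\Gamma_A$ in $\Gamma_g$ is not of type $FP_{2g-3}$ over $\Q$. The hypothesis holds when $g=2$ and when $g=3$.
\end{thm}

\begin{proof}
The last assertion follows from (\ref{nonzero}) and \cite{johnson,g3}.

Let $P$ be the stabilizer of $A$ in $Sp_g(\Z)$. We first check that $P$ has infinitely many orbits of unimodular planes. The symplectic projection onto such a plane $U$ induces a homomorphism
$$
A\cap H\to H/(A\cap H).
$$
The greatest common divisor of its matrix entries depends only on the $P$-orbit of $U$. Choose a symplectic basis $a_i,b_i$ of $H$ such that $A\cap H$ is spanned by $a_1,\dots,a_s$. Let $U$ be spanned by $a_1+mb_2$ and $b_1$, where $m\ge1$. The projection takes $a_1$ to $a_1+mb_2$, takes $a_2$ to $-mb_1$, and kills the other $a_i$. So the greatest common divisor is $m$, and these planes lie in distinct orbits.

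The group $P$ is arithmetic, and is therefore of type $FP_\infty$ \cite{bs}. Suppose that $\Gamma_A$ were of type $FP_{c-1}$ over $\Q$. The chain complex of Torelli space is quasi-isomorphic, over $\Q[P]$, to the $T_g$-coinvariants of a projective resolution of $\Q$ over $\Q[\Gamma_A]$. So $D$ would be quasi-isomorphic to a complex of projective $\Q[P]$-modules that is finitely generated in degrees $\le c$. The morphism $\Theta$ would then be represented by a homomorphism from a finitely generated module to $W$. Its image involves only finitely many $P$-orbits of planes. For $U$ in any other orbit we would have $\ell_U=0$, contrary to the hypothesis.
\end{proof}

Together, (\ref{nonzero}) and (\ref{stabilizer}) give the alternative stated in the introduction.

\end{document}
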